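\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\BPM}{BPM}
\DeclareMathOperator{\AND}{AND}
\DeclareMathOperator{\OR}{OR}
\DeclareMathOperator{\diag}{diag}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tp}{\mathsf{T}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition*}{Definition}
\newtheorem*{openprob}{Open Problem}

\title{The Approximate Degree of Bipartite Perfect Matching\\ via Chains of Hall Violators}
\author{Claude}
\date{Autonomous unpublished manuscript}

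\begin{document}
\maketitle

\begin{abstract}
Beniamini proved that the bipartite perfect matching function has approximate degree $\widetilde{\Theta}(n^{3/2})$. More precisely, the approximate degree is $\Omega(n^{3/2})$, and it is $\bigO(n^{3/2}\sqrt{\log n})$ even for error $2^{-n\log n}$. We give a short proof of both bounds.

For the upper bound, we write the function as an alternating sum of at most $(2n)^{2n}$ conjunctions, one for each chain of potential Hall violators. This formula follows from Hall's theorem and one sign-reversing involution, and it replaces the computation of the dual polynomial. The lower bound is one application of Bernstein's inequality. By a separate argument we also remove the logarithm, showing that the constant-error approximate degree is $\Theta(n^{3/2})$.
\end{abstract}

\tableofcontents

\section{Introduction}

A real polynomial approximates a Boolean function if the two differ by at most one third on every Boolean input. The smallest degree of such a polynomial is the function's \emph{approximate degree}. It bounds quantum query complexity from below \cite{beals}, and has many other uses in communication complexity, circuit complexity and learning; see the survey \cite{bunthaler}. This paper concerns the approximate degree of the following function.

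\begin{definition*}
The function $\BPM_n:\{0,1\}^{n^2}\to\{0,1\}$ has one input bit $x_e$ for each edge $e$ of $K_{n,n}$. It equals $1$ exactly when the graph $\{e : x_e=1\}$ contains a perfect matching.
\end{definition*}

Our aim is a simple proof of the main theorem of Beniamini \cite{beniamini}, which we state in its strongest form. Here $\adeg_\epsilon$ denotes approximate degree with error $\epsilon$.

\begin{maintheorem}[The Approximate Degree of Bipartite Perfect Matching \cite{beniamini}]
\label{thm:main}
For all $n\ge 2$ and $2^{-n\log n}\le\epsilon\le\frac13$,
\[
\adeg_\epsilon(\BPM_n)=\Omega\big(n^{3/2}\big)
\qquad\text{and}\qquad
\adeg_\epsilon(\BPM_n)=\bigO\big(n^{3/2}\sqrt{\log n}\big).
\]
\end{maintheorem}

The upper bound follows quickly once $\BPM_n$ is written as a signed sum of $2^{\bigO(n\log n)}$ conjunctions, since each conjunction can be approximated very accurately. Finding such a sum is the hard part of \cite{beniamini}. Hall's theorem lists exponentially many possible obstructions to a perfect matching, so plain inclusion--exclusion has doubly exponentially many terms. We show that it is enough to sum over \emph{nested} families of obstructions, and these are few.

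Let $A$ and $B$ be the two sides of $K_{n,n}$. For a vertex set $X\subseteq A\cup B$, put
\[
\delta(X)=|X\cap A|-|X\cap B|,\qquad \partial X=(X\cap A)\times(B\setminus X).
\]
A \emph{Hall chain} is a family $\cC$ of vertex sets, all with $\delta>0$, that is totally ordered by inclusion. The empty family is a Hall chain. We write $\partial\cC=\bigcup_{X\in\cC}\partial X$.

\begin{maintheorem}[The Chain Formula]
\label{thm:chain}
There are at most $(2n)^{2n}$ Hall chains, and for all $x\in\{0,1\}^{n^2}$,
\[
\BPM_n(x)=\sum_{\text{Hall chains }\cC}(-1)^{|\cC|}\prod_{e\in\partial\cC}(1-x_e).
\]
\end{maintheorem}

For the lower bound, we rotate all the input coordinates through a common angle. This turns an approximating polynomial into a bounded trigonometric polynomial in one variable, with a large derivative at zero. Bernstein's inequality then bounds the degree.

Sections \ref{sec:chain}--\ref{sec:lower} contain the whole proof of Theorem \ref{thm:main}. They use three outside facts: Hall's theorem, Bernstein's inequality and the approximate degree of $\AND$. Section \ref{sec:tight}, which is not needed for Theorem \ref{thm:main}, closes the remaining logarithmic gap by a different argument.

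\begin{maintheorem}[A Tight Bound]
\label{thm:tight}
For all $n\ge2$ and $0<\epsilon\le\frac13$, we have
$\adeg_\epsilon(\BPM_n)=\bigO\big(n\sqrt{n+\log(1/\epsilon)}\big)$.
In particular, $\adeg_{1/3}(\BPM_n)=\Theta(n^{3/2})$.
\end{maintheorem}

\subsection{Related Work}

The upper bound of \cite{beniamini} is deduced from a closed form for every coefficient of the dual polynomial $\BPM_n^\star(x)=1-\BPM_n(\mathbf 1-x)$. That computation starts from results of Beniamini and Nisan \cite{bn}, which rest on the face lattice of the Birkhoff polytope. It continues with Hetyei's characterization of elementary graphs, a factorization into blocks, and an induction that evaluates each block. It is remarked in \cite{beniamini} that a bound of $2^{\bigO(n\log n)}$ on the coefficients would suffice, but that no simpler proof of such a bound was known. Theorem \ref{thm:chain} supplies one. We neither need nor rederive the closed form. The final step, approximating each conjunction separately, is taken from \cite{beniamini} and Sherstov \cite{sherstov}.

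A second route to the exponent $3/2$ is algorithmic. Blikstad, van den Brand, Efron, Mukhopadhyay and Nanongkai \cite{blikstad} run a cutting-plane method on the vertex cover polytope and obtain a quantum algorithm with $\bigO(n^{3/2}\log^2 n)$ queries. By \cite{beals}, this bounds the constant-error approximate degree. Cheng, Jiang, Sawettamalya and Yu \cite{cheng} recently gave a discretized version of the corresponding communication protocol, which counts grid points in place of volume. Our proof of Theorem \ref{thm:main} needs no convex geometry and no algorithm for matching.

The nearest antecedent of Theorem \ref{thm:chain} is the observation in \cite{bn,beniamini} that the dual coefficients are M\"obius numbers of the lattice of graphs covered by Hall violators. We work with sets of vertices instead of sets of edges, which makes the chains short and easy to count. The tools are classical. Uncrossing with a set of maximum deficiency is standard in matching theory \cite{lp}, inclusion--exclusion over chains goes back to Narushima \cite{narushima}, and our involution is the counting form of Quillen's conical contraction of a poset \cite{quillen}. To our knowledge, the resulting formula and Theorem \ref{thm:tight} are new.

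The lower bound of \cite{beniamini} invokes the theorem of Aaronson, Ben-David, Kothari, Rao and Tal \cite{abkrt} that spectral sensitivity is at most a constant times approximate degree. We keep Beniamini's two families of graphs, and prove the needed case of that theorem directly. Bounding a commutator through Bernstein's inequality, as we do, is a familiar device in operator theory.

\section{Preliminaries and Notation}

\subsection{Boolean Functions and Polynomials}

For $f:\{0,1\}^N\to\{0,1\}$, we let $\adeg_\epsilon(f)$ be the minimum degree of a real polynomial $p$ with $|p(x)-f(x)|\le\epsilon$ for all $x\in\{0,1\}^N$. We may take $p$ to be multilinear, and we omit $\epsilon$ when it is $\frac13$. Logarithms are to base $2$.

\begin{fact}[Buhrman, Cleve, de Wolf and Zalka \cite{bcwz}]
\label{fact:and}
For $2^{-m}\le\eta\le\frac13$, we have $\adeg_\eta(\AND_m)=\Theta\big(\sqrt{m\log(1/\eta)}\big)$.
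\end{fact}

The upper bound in Fact \ref{fact:and} also holds for $\eta<2^{-m}$, because $\AND_m$ has exact degree $m$.

\begin{fact}[Bernstein's inequality, see \cite{be}]
\label{fact:bernstein}
If $t$ is a real trigonometric polynomial of degree at most $k$, then $|t'(0)|\le k\max_\theta|t(\theta)|$.
\end{fact}

\subsection{Graph Theory}

We identify a graph $G\subseteq K_{n,n}$ with its edge set and with the corresponding input of $\BPM_n$. The set of neighbours of $S\subseteq A$ in $G$ is denoted $\Gamma(S)$.

\begin{fact}[Hall's theorem, see \cite{lp}]
\label{fact:hall}
A graph $G\subseteq K_{n,n}$ has no perfect matching if and only if $|\Gamma(S)|<|S|$ for some $S\subseteq A$.
\end{fact}

\section{The Chain Formula for Bipartite Perfect Matching}
\label{sec:chain}

\subsection{Hall Violators}

Fix a graph $G$. A set $X\subseteq A\cup B$ is \emph{closed} if $G\cap\partial X=\emptyset$, that is, if $\Gamma(X\cap A)\subseteq X$. Unions and intersections of closed sets are closed. A \emph{violator} is a closed set $X$ with $\delta(X)>0$. By Hall's theorem, $G$ has a violator if and only if it has no perfect matching: take $X=S\cup\Gamma(S)$ in one direction and $S=X\cap A$ in the other.

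\begin{lemma}
\label{lem:uncross}
If $G$ has no perfect matching, then it has a violator $W$ such that $X\cup W$ is a violator for every violator $X$.
\end{lemma}

\begin{proof}
Let $W$ maximize $\delta$ among the closed sets, so that $W$ is a violator. If $X$ is a violator, then $X\cup W$ and $X\cap W$ are closed, and
\[
\delta(X\cup W)=\delta(X)+\delta(W)-\delta(X\cap W)\ge\delta(X)>0. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}

\begin{proof}
The members of a Hall chain are nonempty proper subsets of $A\cup B$, so there are fewer than $2n$ of them. The chain is determined by recording, for each of the $2n$ vertices, how many members contain it. Hence there are at most $(2n)^{2n}$ Hall chains.

At the input $G$, the product $\prod_{e\in\partial\cC}(1-x_e)$ is $1$ if every member of $\cC$ is closed, and $0$ otherwise. So the right-hand side of the formula is $\sum(-1)^{|\cC|}$, taken over the chains $\cC$ of violators of $G$. If $G$ has a perfect matching, only the empty chain occurs and the sum is $1$.

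Otherwise, take $W$ from Lemma \ref{lem:uncross}. Given a chain $\cC$ of violators, let $X$ be its largest member that does not contain $W$, or $X=\emptyset$ if there is no such member. Then $Y=X\cup W$ is a violator. It is comparable with every member of $\cC$: the members that do not contain $W$ lie inside $X$, and the others contain both $X$ and $W$.

We may therefore delete $Y$ from $\cC$ if it is present, and insert it if it is absent, to get another chain of violators. Since $Y\supseteq W$, this does not change $X$, so doing it twice restores $\cC$. The chains are thus matched in pairs of opposite sign, and the sum is $0$.
\end{proof}

\subsection{A Corollary: The $\ell_1$-norm of $\BPM_n^\star$}

Although we will not use it, the formula also recovers the norm bound of \cite{beniamini}.

\begin{corollary}
The absolute values of the coefficients of the multilinear polynomial representing $\BPM_n^\star$ sum to at most $(2n)^{2n}$.
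\end{corollary}

\begin{proof}
By Theorem \ref{thm:chain}, that polynomial is $\sum_{\cC\ne\emptyset}(-1)^{|\cC|+1}\prod_{e\in\partial\cC}x_e$.
\end{proof}

\section{The Upper Bound on $\adeg_\epsilon(\BPM_n)$}
\label{sec:upper}

\begin{theorem}
\label{thm:upper}
For $n\ge2$ and $2^{-n\log n}\le\epsilon\le\frac13$, we have $\adeg_\epsilon(\BPM_n)=\bigO(n^{3/2}\sqrt{\log n})$.
\end{theorem}

\begin{proof}
Put $\eta=\epsilon\,(2n)^{-2n}$, so that $\log(1/\eta)=\bigO(n\log n)$. Each product in Theorem \ref{thm:chain} is an $\AND$ of at most $n^2$ negated variables. By Fact \ref{fact:and}, it can be replaced by a polynomial of degree $\bigO\big(\sqrt{n^2\cdot n\log n}\big)$ with error at most $\eta$. There are at most $(2n)^{2n}$ products, so the total error is at most $\epsilon$.
\end{proof}

\section{The Lower Bound on $\adeg(\BPM_n)$}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
For all $n\ge1$, we have $\adeg(\BPM_n)\ge\frac18(n/3)^{3/2}$.
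\end{theorem}

Decreasing the error cannot decrease the degree, so Theorems \ref{thm:upper} and \ref{thm:lower} together prove Theorem \ref{thm:main}.

\subsection{Bernstein's Inequality on the Hypercube}

For $x,y\in\{0,1\}^N$, write $x\to y$ if $y$ is obtained from $x$ by changing one $0$ to a $1$.

\begin{lemma}
\label{lem:rotate}
Let $p$ be a multilinear polynomial of degree $d$ with $|p|\le\mu$ on $\{0,1\}^N$. Let $\cL$ and $\cR$ be sets of inputs of Hamming weight $w$ and $w+1$, respectively. Then
\[
\sum_{x\in\cL,\ y\in\cR,\ x\to y}\big(p(y)-p(x)\big)\le 2d\mu\sqrt{|\cL||\cR|}.
\]
\end{lemma}

\begin{proof}
Index vectors and matrices by $\{0,1\}^N$. Let $D$ be the diagonal matrix with $D_{xx}=p(x)$, and put
\[
U_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}^{\otimes N},
\qquad
t(\theta)=\mathbf 1_{\cR}^\tp\,U_\theta^\tp D\,U_\theta\,\mathbf 1_{\cL}.
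\]
Since $U_\theta$ is orthogonal, $|t(\theta)|\le\mu\sqrt{|\cL||\cR|}$.

A monomial of degree $j$ contributes to $D$ a multiple of a tensor product of $j$ copies of $\diag(0,1)$ and $N-j$ identity matrices. Conjugation by $U_\theta$ fixes the identity factors, and makes the entries of each other factor quadratic in $\cos\theta$ and $\sin\theta$. So $t$ is a trigonometric polynomial of degree at most $2d$.

Let $J$ be the derivative of $U_\theta$ at $0$. It has $J_{yx}=1$ and $J_{xy}=-1$ whenever $x\to y$, and its other entries are zero. Hence $t'(0)=\mathbf 1_{\cR}^\tp(DJ-JD)\mathbf 1_{\cL}$, which is the sum in the statement. Now apply Fact \ref{fact:bernstein}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
\label{sec:gadget}

\begin{proof}
We use the graphs of \cite{beniamini}. For an integer $0\le s<n/2$, split $A=A_0\sqcup A_1$ and $B=B_0\sqcup B_1$ with $|A_0|=|B_0|=s$, and let $G_0=(A_0\times B_1)\cup(A_1\times B_0)$. Consider the graphs $G_0\cup M$, where $M\subseteq A_1\times B_1$ is a matching. Let $\cR$ consist of those with $|M|=n-2s$, and $\cL$ of those with $|M|=n-2s-1$.

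A graph in $\cR$ has a perfect matching: $M$ misses $s$ vertices of $A_1$ and $s$ vertices of $B_1$, and these can be matched to $B_0$ and $A_0$. A graph in $\cL$ has none, since $|\Gamma(A_1)|=s+|M|<|A_1|$.

Let $K$ be the number of pairs $x\to y$ with $x\in\cL$ and $y\in\cR$. Counting the ways to remove an edge from $M$, and to add one, gives
\[
K=(n-2s)\,|\cR|=(s+1)^2\,|\cL|.
\]
Suppose that $p$ has degree $d$ and approximates $\BPM_n$ with error $\frac13$. Then $|p|\le\frac43$, and $p(y)-p(x)\ge\frac13$ for each of the $K$ pairs. Lemma \ref{lem:rotate} gives $\frac13K\le\frac83d\sqrt{|\cL||\cR|}$, that is,
\[
d\ge\tfrac18(s+1)\sqrt{n-2s}.
\]
Take $s=\lfloor n/3\rfloor$.
\end{proof}

\section{Removing the Logarithmic Factor}
\label{sec:tight}

The logarithm in Theorem \ref{thm:upper} comes from charging the same error to every conjunction. To prove Theorem \ref{thm:tight}, we pass to conjunctions that partition the cube. On any input, few of these are close to being satisfied, and the others can be approximated far more accurately.

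\subsection{A Partition into Subcubes}

The optimal bases of a nondegenerate linear program are known to partition the cube of its subproblems into subcubes; see Brise and G\"artner \cite{brise} for an abstract version. We spell out the case of matching, using only textbook linear programming \cite{schrijver}.

\begin{lemma}
\label{lem:partition}
The graphs $G\subseteq K_{n,n}$ can be partitioned into cells
$Q_\beta=\{G: P_\beta\subseteq G,\ F_\beta\cap G=\emptyset\}$,
where $P_\beta$ and $F_\beta$ are disjoint edge sets, $|P_\beta|\le2n$, and $\BPM_n$ is constant on each cell.
\end{lemma}

\begin{proof}
Choose numbers $b_v,c_e\in(1,1+\frac1{3n})$, one for each vertex and each edge of $K_{n,n}$, linearly independent over $\mathbb Q$. For a graph $G$, consider the feasible and bounded program
\[
\text{maximize }\sum_{e\in G}c_ey_e
\quad\text{subject to}\quad
\sigma_v+\sum_{e\in G,\ e\ni v}y_e=b_v\ \ (v\in A\cup B),\qquad y,\sigma\ge0 .
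\]
If all $b_v$ and $c_e$ were $1$, its value would be the matching number $\nu$ of $G$, since $G$ is bipartite. By scaling, the actual value lies between $\nu$ and $(1+\frac1{3n})^2\nu<\nu+1$. So the value determines $\BPM_n(G)$.

A basis consists of $2n$ linearly independent columns. For any basis, each basic variable is a nontrivial rational combination of the $b_v$. Each nonbasic reduced cost is a nontrivial rational combination of the $c_e$, because every linear dependence among the columns involves an edge column. All these numbers are therefore nonzero. It follows that each $G$ has exactly one optimal basis, meaning a feasible basis with no positive reduced cost.

Let $\beta$ range over the bases that are optimal for at least one graph. The basic solution of $\beta$, its value, and the reduced cost of any given column do not depend on $G$. Let $P_\beta$ be the set of edges in $\beta$, and let $F_\beta$ be the set of edges of $K_{n,n}$ with positive reduced cost. Then $\beta$ is optimal for $G$ if and only if $G\in Q_\beta$.
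\end{proof}

The next lemma is the sampling argument of Clarkson and Shor \cite{cs}.

\begin{lemma}
\label{lem:count}
Fix a graph $G$ and integers $z\ge k\ge2n$. At most $(6z/k)^k$ indices $\beta$ satisfy $P_\beta\subseteq G$ and $|F_\beta\cap G|=z$.
\end{lemma}

\begin{proof}
Keep each edge of $G$ independently with probability $\rho=k/(k+z)\ge k/(2z)$. For each such $\beta$, the resulting graph lies in $Q_\beta$ with probability
\[
\rho^{|P_\beta|}(1-\rho)^z\ge\rho^k(1+k/z)^{-z}\ge\Big(\frac{k}{2z}\Big)^k3^{-k}.
\]
These events are disjoint.
\end{proof}

\subsection{An Approximation of $\AND$ with Decaying Error}

The following polynomial is modelled on the search algorithm of \cite{bcwz}. It also reproves the upper bound in Fact \ref{fact:and}.

\begin{lemma}
\label{lem:poly}
For integers $1\le k\le N$, there is a polynomial $q$ of degree at most $12\sqrt{Nk}$ with
\[
q(0)=1,\qquad q(1)=\dots=q(k)=0,\qquad |q(z)|\le\Big(\frac{k}{16z}\Big)^k\quad\text{for }0<z\le N.
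\]
\end{lemma}

\begin{proof}
For an integer $r\ge2$, the function $\sin^2r\theta$ is a polynomial of degree $r$ in $\sin^2\theta$ with no constant term. So
\[
\phi_r(N\sin^2\theta)=\Big(\frac{\sin r\theta}{r\sin\theta}\Big)^2
\]
defines a polynomial $\phi_r$ of degree $r-1$. It satisfies $\phi_r(0)=1$, it vanishes at $N\sin^2(\pi/r)$, and $0\le\phi_r(z)\le\min\{1,N/(r^2z)\}$ for $0<z\le N$.

For $1\le j\le k$, put $r_j=\lceil4\sqrt{N/j}\rceil$ and $\lambda_j=(N/j)\sin^2(\pi/r_j)\le\pi^2/16<1$. Define
\[
q(z)=\phi_{r_k}(z)^k\prod_{j=1}^k\phi_{r_j}(\lambda_jz).
\]
The $j$th factor of the product vanishes at $z=j$ and lies in $[0,1]$ for $0\le z\le N$. On $(0,N]$ we also have $\phi_{r_k}(z)\le k/(16z)$. The degree is at most $4\sqrt{Nk}+\sum_{j\le k}4\sqrt{N/j}\le12\sqrt{Nk}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tight}}

\begin{proof}
Let $N=n^2$ and $k=2n+\lceil\log(1/\epsilon)\rceil$. If $k>N$, the exact representation has degree at most $N\le n\sqrt k$. Otherwise, take $q$ from Lemma \ref{lem:poly} and let
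\[
p(x)=\sum_{\beta:\ \BPM_n=1\text{ on }Q_\beta}\ q\Big(\sum_{e\in F_\beta}x_e\Big)\prod_{e\in P_\beta}x_e .
\]
Its degree is at most $2n+12n\sqrt k$. At an input $G$, only the indices with $P_\beta\subseteq G$ contribute. Group them by $z=|F_\beta\cap G|$. By Lemma \ref{lem:partition}, those with $z=0$ contribute exactly $\BPM_n(G)$. Those with $1\le z\le k$ contribute nothing. By Lemma \ref{lem:count},
\[
|p(G)-\BPM_n(G)|\le\sum_{k<z\le N}\Big(\frac{6z}{k}\Big)^k\Big(\frac{k}{16z}\Big)^k\le n^22^{-k}\le\epsilon .
\]
The matching lower bound for $\epsilon=\frac13$ is Theorem \ref{thm:lower}.
\end{proof}

The dependence on $\epsilon$ is also optimal. For odd $n$, take $s=(n-1)/2$ in Section \ref{sec:gadget}, and fix the variables outside $A_1\times B_1$ according to $G_0$. Then $\BPM_n$ restricts to $\OR$ on at least $n^2/4$ variables. The same holds for even $n$, since $\BPM_{n-1}$ is a restriction of $\BPM_n$. As $\OR$ and $\AND$ have the same approximate degree, Fact \ref{fact:and} and Theorem \ref{thm:lower} show that Theorem \ref{thm:tight} is tight whenever $2^{-n^2/4}\le\epsilon\le\frac13$.

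Our construction produces a polynomial and not a quantum algorithm, so it leaves the following question unanswered.

\begin{openprob}
Is the bounded-error quantum query complexity of $\BPM_n$ also $\bigO(n^{3/2})$?
\end{openprob}

\end{document}
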